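\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{introA}{Theorem 1}
\newtheorem*{introB}{Theorem 2}
\newtheorem*{introC}{Theorems 3 and 4}
\newtheorem*{introD}{Theorem 5}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{\sc Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DK}{\mathcal{D}(\mathbb{K})}
\newcommand{\ii}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Tel}{\mathrm{Tel}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Ch}{\mathsf{Ch}}
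\newcommand{\dSet}{\mathsf{dSet}}
\newcommand{\dgOp}{\mathsf{dgOp}}
\newcommand{\nuOp}{\mathsf{nuOp}_\infty}
\newcommand{\huOp}{\mathsf{huOp}_\infty}
\newcommand{\suOp}{\mathsf{suOp}_\infty}
\newcommand{\Opd}{\mathsf{Opd}_\infty}
\newcommand{\loc}{[W^{-1}]}
\newcommand{\Nhat}{\widehat{\mathrm{N}}}
\newcommand{\Nh}{\mathrm{N}^{h}}
\newcommand{\NO}{\mathrm{N}^{\Omega}}
\newcommand{\itemt}{\item[$\triangleright$]}

\title{Homotopy operads are linear infinity-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Grignou proved that the dendroidal nerve of a strict unital homotopy colored operad is an infinity-operad. We strengthen this comparison over an arbitrary commutative ring. We first remove the hypothesis on units: every nonunital homotopy operad has a nerve which is an infinity-operad, and we compute its spaces of operations. We then turn the comparison into an equivalence. Differential graded operads, strict unital homotopy operads and homologically unital homotopy operads all model the infinity-operads enriched in the derived category of the ring, and the nerve is the functor which forgets the enrichment. In particular, the nerve is always a right adjoint. Finally, we show that differential graded operads admit a model structure with the usual weak equivalences, whatever its fibrations, only when the ring is a $\mathbb{Q}$-algebra.
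\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

There are two languages in which the axioms of an operad can be relaxed. In homological algebra, one adds a higher composition map for each tree. This gives the homotopy operads of Van der Laan \cite{VdL}, whose colored version contains the $\mathcal{A}_\infty$-categories. In homotopy theory, one asks that certain horns have fillers. This gives the $\infty$-operads of Moerdijk--Weiss \cite{MW07,MW09}, which contain the quasi-categories.

Le Grignou \cite{LG} related the two, extending a construction of Faonte \cite{Fao} and Lurie \cite{HA}. To a strict unital homotopy operad $\PP$ over a commutative ring $\K$, he attaches the dendroidal set
$$\NO(\PP)_T=\Hom_{\suOp}(\K\Omega(T),\PP)\ ,$$
and his main theorem says that it is an $\infty$-operad \cite[Theorem 2]{LG}. When $\K$ is a field of characteristic zero, he also shows that the restriction of $\NO$ to dg operads is a right Quillen functor \cite[Theorem 6]{LG}. This leaves open whether strict units are needed, what happens over other rings, and which homotopy theory is presented by homotopy operads.

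Much is now known in arity one. The homotopy theories of dg categories and of $\mathcal{A}_\infty$-categories, with various kinds of units, are equivalent. This is due to Pascaleff \cite{Pas} over a field, and to Canonaco--Ornaghi--Stellari \cite{COS} and Tanaka \cite{Tan} over a ring. By a theorem of Haugseng \cite{Hau}, they model the $\infty$-categories enriched in the derived $\infty$-category $\DK$. For operads over a field of characteristic zero, Chu--Haugseng \cite{CH} proved that dg operads model $\DK$-enriched $\infty$-operads, and Le Grignou \cite{LG17} compared one-colored dg operads with curved cooperads. Over a general ring, Dehling--Vallette \cite{DV} work with a different notion of homotopy operad, in which the actions of the symmetric groups are relaxed too.

We answer the three questions for colored operads with operations of all arities, zero included, over every commutative ring. No flatness or projectivity is assumed. Our first result needs no unit at all. Let $\Nhat(\PP)_T$ be the set of all morphisms of nonunital homotopy operads from $\K\Omega(T)$ to $\PP$.

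\begin{introA}
For every nonunital homotopy operad $\PP$, the dendroidal set $\Nhat(\PP)$ is an $\infty$-operad. Each of its colors determines an idempotent of $H_0(\PP)$, and every idempotent occurs. For colors with idempotents $e_1,\dots,e_m$ and $e$, the $n$-th homotopy group of the space of operations is $e\circ H_n(\PP)\circ(e_1,\dots,e_m)$.
\end{introA}

When the homology of $\PP$ has units, the colors which represent them span a dendroidal subset $\Nh(\PP)$.

\begin{introB}
The functor $\Nh$ sends homologically unital homotopy operads to $\infty$-operads and preserves weak equivalences. If $\PP$ is strict unital, the inclusion $\NO(\PP)\subset\Nh(\PP)$ is a weak equivalence.
\end{introB}

The main result identifies both the source of the nerve and the nerve itself. We write $\huOp$ for the category of homologically unital homotopy operads, and $\loc$ for the $\infty$-categorical localization at weak equivalences.

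\begin{introC}
For every commutative ring $\K$, there are equivalences of $\infty$-categories
$$\dgOp\loc\simeq\suOp\loc\simeq\huOp\loc\simeq\Opd^{\DK}\ .$$
They identify $\NO$ and $\Nh$ with the functor which sends a $\DK$-enriched $\infty$-operad to its underlying $\infty$-operad. In particular, both nerves are right adjoints.
\end{introC}

Two difficulties have to be overcome. Trees with nullary vertices have automorphisms which fix their leaves, so the bar-cobar construction is not a resolution in general. As in \cite{BM06}, we remedy this by tensoring with the Barratt--Eccles operad. Moreover, the units need not be strict, and strict units need not span direct summands. We borrow from \cite{Tan} the idea of adjoining new units and then inverting the old ones. We carry it out with mapping telescopes, which split idempotents as in \cite{BN} and which can be used in all the inputs of an operation at once.

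One may ask for the adjunction of Theorem 4 to be a Quillen adjunction. Hinich \cite{Hin03} showed that the model structure on dg operads whose fibrations are the surjections can fail to exist, and Chu--Haugseng remark in the introduction of \cite{CH} that there seems to be no model structure in positive characteristic. We prove that there is indeed none.

\begin{introD}
The category $\dgOp$ admits a model structure whose weak equivalences are the usual ones if and only if $\K$ is a $\mathbb{Q}$-algebra. The same holds for one-colored dg operads.
\end{introD}

\subsection*{Layout}
Section 1 fixes the definitions. Section 2 constructs and studies the nerve without units. In Section 3, we rectify first the composition and then the units of a homotopy operad. Section 4 contains the comparison with enriched $\infty$-operads. Section 5, which does not use Sections 2--4, deals with model structures.

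\subsection*{Conventions}
\begin{itemize}
\itemt $\K$ is a commutative ring and $\Ch$ is the category of unbounded chain complexes of $\K$-modules. The suspension is denoted by $s$, and the Koszul sign rule is in force.
\itemt Operads are symmetric and colored. A finite family of colors $(c_1,\dots,c_m)$, with $m\geq0$, is abbreviated to $\bar c$.
\itemt Trees are those of \cite{MW07}, so a vertex may have no input. Subtrees, and in particular the blocks of a partition of a tree, have at least one vertex.
\itemt The results of \cite{LG} are numbered as in the arXiv version.
\end{itemize}

\section{Recollections on homotopy operads and infinity-operads}

In this section, we set up the categories to be compared and record the general facts that we use.

\subsection{Homotopy operads}

A colored $\mathbb{S}$-module $\PP$ consists of a set of colors $C$ and of complexes $\PP(\bar c;c)$, functorial for the bijections of the inputs. For a nontrivial tree $t$ whose edges are colored by $C$, let $t(s\PP)$ be the tensor product, over the vertices of $t$, of the corresponding components of $s\PP$. Trees labeled in this way form, up to isomorphism, the reduced tree module $B\PP:=\overline{\mathbb{T}}(s\PP)$. A map $B\PP\to s\QQ$ is a family of maps defined on the $t(s\PP)$ and compatible with the isomorphisms of trees. We use the definitions of \cite[Sections 2.5 and 2.6]{LG} in their unfolded form.

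\begin{defin}[Nonunital homotopy operads]
A \emph{nonunital homotopy operad} is a colored $\mathbb{S}$-module $\PP$ with a map $\gamma:B\PP\to s\PP$ of degree $-1$, equal to the differential of $s\PP$ on corollas, such that $\gamma d=0$. Here $d$ is given on a tree $t$ by the sum over its subtrees
$$d=\sum_{u\subset t}\ii\otimes\dots\otimes\gamma(u)\otimes\dots\otimes\ii\ .$$
A \emph{morphism} $f:\PP\rightsquigarrow\QQ$ is a function on colors together with a map $f:B\PP\to s\QQ$ of degree $0$ over it, such that
$$\gamma\,Rf=f\,d\ ,\qquad\text{where}\quad Rf=\sum_{t=t_1\sqcup\dots\sqcup t_k}f(t_1)\otimes\dots\otimes f(t_k)\ .$$
The composite of $f$ and $g$ is $g\,Rf$. This defines the category $\nuOp$.
\end{defin}

We write $\gamma_n$ and $f_n$ for the restrictions to trees with $n$ vertices. A morphism is \emph{strict} if $f_n=0$ for $n\geq2$. It is a \emph{quasi-isomorphism} if it is the identity on colors and $f_1$ is a quasi-isomorphism. The partial composition is defined by $\gamma_2(sa\otimes sb)=(-1)^{|a|}s(a\circ_i b)$, where $a$ labels the lower vertex. It makes the homology $H(\PP)$ a nonunital graded operad. A \emph{nonunital dg operad} is an object of $\nuOp$ with $\gamma_n=0$ for $n\geq3$.

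\begin{defin}[Units]\leavevmode
\begin{itemize}
\itemt $\PP$ is \emph{homologically unital} if the operad $H(\PP)$ has units. These objects, with the morphisms $f$ such that $H(f)$ preserves the units, form the category $\huOp$.
\itemt $\PP$ is \emph{strict unital} if there are cycles $\ii_c\in\PP(c;c)_0$ which are units for the partial composition, and such that $\gamma_n$, for $n\geq3$, vanishes whenever a label is $s\ii_c$. A morphism is strict unital if $f_1$ preserves these cycles and if $f_n$, for $n\geq2$, vanishes whenever a label is $s\ii_c$. This defines the category $\suOp$.
\itemt A morphism $f$ of $\huOp$ is a \emph{weak equivalence} if $H(f)$ is bijective on each module of operations and is essentially surjective on the underlying categories $H_0$.
\end{itemize}
\end{defin}

We thus have inclusions of categories with weak equivalences $\dgOp\subset\suOp\subset\huOp$, where $\dgOp$ consists of the unital dg operads and their strict unital morphisms.

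Adjoining a new strict unit for each color gives a functor $\PP\mapsto\PP^+$ from $\nuOp$ to $\suOp$. If $\PP$ is already strict unital, sending the new units to the old ones defines a strict morphism $\PP^+\to\PP$, which is natural on $\suOp$.

\subsection{Infinity-operads}\label{sec:inftyop}

We endow the category $\dSet$ of dendroidal sets with the model structure of \cite{CM11}. Its cofibrant objects are the normal dendroidal sets. Its fibrant objects are the $\infty$-operads, defined by the extension property for the inner horns $\Lambda^e[T]\subset\Omega[T]$.

Let $C_{m,n}$ be the tree obtained by grafting a corolla with $m$ leaves on top of the linear tree $[n]$, whose edges are numbered from the root. For an $\infty$-operad $X$, the space of operations $X^L(\bar c;c)$ has as $n$-simplices the maps $\Omega[C_{m,n}]\to X$ which send the leaves to $\bar c$ and which are constant at $c$ on $[n]$. The sets $\pi_0X^L(\bar c;c)$ form the homotopy operad of $X$, in which a composite is the inner face of a dendrex with two vertices \cite{MW09}. A map of $\infty$-operads is a weak equivalence if and only if it induces weak equivalences on the spaces of operations and an essentially surjective functor on the homotopy categories \cite[Section 1.6 and Appendix]{LG}.

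\subsection{Localizations}

A natural weak equivalence, between functors which preserve weak equivalences, becomes an equivalence of functors after localization. We also need the following standard fact.

\begin{lemma}\label{lem:adj}
Let $F\dashv G$ be an adjunction between categories with weak equivalences satisfying two-out-of-three, and let $q:Q\to\ii$ be a natural weak equivalence on the source of $F$. Suppose that $G$ preserves all weak equivalences, and that $F$ preserves those between objects of the form $QX$. Then $FQ$ is left adjoint to $G$ after localization.
\end{lemma}

\begin{proof}
Take $\ii\leftarrow Q\to GFQ$ as unit and $FQG\to FG\to\ii$ as counit. The two triangle composites are the identity of $G$ and $F(q_Q)\circ FQ(q)^{-1}$. Both are invertible, which is enough.
\end{proof}

\section{The dendroidal nerve without units}

In this section, we prove Theorems 1 and 2. Once strict units are dropped, degenerate dendrices carry data of their own, and the work consists in controlling these data.

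\subsection{The nerve and its dendrices}

Let $\K\Omega(T)$ be the linearization of the operad generated by a tree $T$.

\begin{defin}[The nerves $\Nhat$ and $\Nh$]
For $\PP$ in $\nuOp$, respectively in $\huOp$, we set
$$\Nhat(\PP)_T:=\Hom_{\nuOp}(\K\Omega(T),\PP)\ ,\qquad\Nh(\PP)_T:=\Hom_{\huOp}(\K\Omega(T),\PP)\ .$$
\end{defin}

A tree labeled by operations of $\Omega(T)$ is the same thing as a morphism of trees $x:S\to T$. So $B\K\Omega(T)$ is spanned by the dendrices $x$ of $\Omega[T]$ of nontrivial shape, \emph{degenerate or not}, with a sign depending on an ordering of the vertices. The degree $|x|$ is the number of vertices, and $dx$ is a signed sum of the inner faces of $x$. The signs alternate along a chain of consecutive vertices.

Let $X$ be a dendroidal subset of $\Omega[T]$, and fix a function from its colors to those of $\PP$. A \emph{cochain} $g$ of degree $r$ on $X$ assigns to each dendrex $x$ of nontrivial shape an element $g(x)\in s\PP$ of degree $|x|+r$, with the colors of the leaves and the root of $x$, compatibly with isomorphisms. The group $\mathrm{Aut}(S)$ acts freely on the morphisms $S\to T$. Hence the values of a cochain can be chosen arbitrarily on representatives of the isomorphism classes of dendrices.

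For a cochain $f$ of degree $0$ and a cochain $g$ of degree $r$, we set
\begin{align*}
D_f(x)&:=\sum_{x=x_1\sqcup\dots\sqcup x_k}\gamma\big(f(x_1)\otimes\dots\otimes f(x_k)\big)-f(dx)\ ,\\
\partial_fg(x)&:=\sum_{x=x_1\sqcup\dots\sqcup x_k}\ \sum_{i=1}^k\gamma\big(f(x_1)\otimes\dots\otimes g(x_i)\otimes\dots\otimes f(x_k)\big)-(-1)^rg(dx)\ ,
\end{align*}
with Koszul signs understood. A map $X\to\Nhat(\PP)$ is exactly a function on colors together with a cochain $f$ of degree $0$ such that $D_f=0$.

\begin{lemma}[Bianchi identity]\label{lem:bianchi}
We have $\partial_fD_f=0$. If $D_f=0$, then $\partial_f^2=0$.
\end{lemma}

\begin{proof}
The difference $d\,Rf-Rf\,d$ is the sum, over the partitions with one marked block, of the maps $f\otimes\dots\otimes D_f\otimes\dots\otimes f$. Apply $\gamma$, and use $\gamma d=0$ and $\gamma\,Rf\,d=D_f\,d$. This gives the first identity. For the second, apply the first to $f+\lambda g$, where $\lambda$ is a formal scalar of degree $-r$ and of square zero, and note that $D_{f+\lambda g}=D_f+(-1)^r\lambda\,\partial_fg$.
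\end{proof}

The trivial tree has exactly one dendrex $z_n$ of shape $[n]$ for each $n\geq1$. So a color $\varepsilon$ of $\Nhat(\PP)$ consists of a color $c$ of $\PP$ and of elements $f(z_n)\in s\PP(c;c)$. The equations for $z_1$ and $z_2$ say that $s^{-1}f(z_1)$ is a cycle whose class $e\in H_0\PP(c;c)$ is idempotent. We say that $\varepsilon$ \emph{lies over} $(c,e)$.

\begin{thm}\label{thm:nerve}
Let $\PP$ be a nonunital homotopy operad.
\begin{enumerate}
\item The dendroidal set $\Nhat(\PP)$ is an $\infty$-operad.
\item For every idempotent $e\in H_0\PP(c;c)$, some color of $\Nhat(\PP)$ lies over $(c,e)$.
\item Let $\varepsilon_i$ lie over $(c_i,e_i)$ and $\varepsilon$ over $(c,e)$. Then $\Nhat(\PP)^L(\bar\varepsilon;\varepsilon)$ is a simplicial $\K$-module, and there are isomorphisms
$$\pi_n\,\Nhat(\PP)^L(\bar\varepsilon;\varepsilon)\cong e\circ H_n\PP(\bar c;c)\circ(e_1,\dots,e_m)\ ,\qquad n\geq0\ .$$
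They are natural in $\PP$ and, for $n=0$, compatible with composition.
\end{enumerate}
\end{thm}

\subsection{Filling the inner horns}

\begin{proof}[Proof of Theorem \ref{thm:nerve} (1)]
Let $b$ be an inner edge of $T$, and let $f$ be a cochain on $\Lambda^b[T]$ with $D_f=0$. The dendrices of $\Omega[T]$ outside of the horn are the degeneracies of the two faces $T$ and $T/b$. Up to isomorphism, they are determined by the numbers $m_a\geq1$ of edges lying over each edge $a\neq b$ and by the number $j\geq0$ of edges lying over $b$. We denote them by $x_{m,j}$, and we extend $f$ by induction on $|m|=\sum_am_a$.

Fix $m$. Call a dendrex \emph{old} if it belongs to the horn or if it is isomorphic to some $x_{m',j}$ with $|m'|<|m|$. By induction, $f$ is defined and $D_f$ vanishes on old dendrices.

Every proper subtree of $x_{m,j}$ is old. Indeed, if it omits a vertex sent to a non-identity operation, then it factors through an outer face of $T$. Otherwise, it has fewer edges over some outer edge of $T$. The contraction of an inner edge lying over $a\neq b$ is old as well: it belongs to the horn if $m_a=1$, and it lowers $|m|$ otherwise. Finally, contracting any one of the $j$ edges over $b$ gives $x_{m,j-1}$, and the signs alternate. So, for odd $j$,
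$$dx_{m,j}=\pm x_{m,j-1}+(\text{old dendrices})\ .$$

For each odd $j$, set $f(x_{m,j}):=0$. Then there is a unique value of $f(x_{m,j-1})$ for which $D_f(x_{m,j})=0$, and we choose this value. This defines $f$ on all the $x_{m,j}$. Now evaluate Lemma \ref{lem:bianchi} on $x_{m,j}$, with $j$ odd. All the terms are known to vanish, except $\pm D_f(x_{m,j-1})$. So this one vanishes too.
\end{proof}

\subsection{Lifting idempotents}

The next argument is the usual one for $\mathcal{A}_\infty$-categories; compare \cite[Section 4]{Sei}.

\begin{proof}[Proof of Theorem \ref{thm:nerve} (2)]
Since $e\circ e=e$, we can choose $f(z_1)$, representing $e$, and $f(z_2)$ so that $D_f(z_1)=D_f(z_2)=0$. On $H\PP(c;c)$, consider the Hochschild differentials
$$b_n(h)=e\circ h-h\circ e\quad(n\text{ even})\ ,\qquad b_n(h)=e\circ h-h+h\circ e\quad(n\text{ odd})\ .$$
Decompose $H\PP(c;c)$ according to the commuting projectors $e\circ-$ and $-\circ e$. On each of the four summands, the $b_n$ are alternately $0$ and $\pm\ii$. Hence $\ker b_n=\mathrm{im}\,b_{n-1}$.

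Let $n\geq3$, suppose that $D_f(z_i)=0$ for $i<n$, and set provisionally $f(z_i)=0$ for $i\geq n$. Lemma \ref{lem:bianchi}, evaluated on $z_n$ and on $z_{n+1}$, shows that $D_f(z_n)$ is a cycle whose class is killed by $b_n$. Adding a cycle of class $h$ to $f(z_{n-1})$ preserves the previous equations and changes the class of $D_f(z_n)$ by $\pm b_{n-1}(h)$. So we can make this class zero, and then choose $f(z_n)$ such that $D_f(z_n)=0$. Once chosen, each value is corrected at most once, so the process converges.
\end{proof}

\subsection{The spaces of operations}

\begin{proof}[Proof of Theorem \ref{thm:nerve} (3)]
Call a dendrex of $\Omega[C_{m,n}]$ \emph{mixed} if one of its vertices is sent to an operation involving the top vertex of $C_{m,n}$. Such a vertex is unique. Up to isomorphism, a mixed dendrex is a pair $(\sigma;k)$. Here $\sigma\in\Delta[n]_p$ is the chain of edges under this vertex, and $k=(k_1,\dots,k_m)$ lists the numbers of unary vertices above its inputs. The \emph{weight} of $(\sigma;k)$ is $p+k_1+\dots+k_m$.

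The other dendrices factor through a leaf or through $[n]$. Let $f$ be the cochain given on them by the $\varepsilon_i$ and by $\varepsilon$, and equal to $0$ on mixed dendrices. Then $D_f=0$. Let $Y_n$ be the complex of the cochains supported on mixed dendrices, with differential $\partial_f$. A partition of a mixed dendrex has exactly one mixed block, so $D_{f+g}=\partial_fg$ for $g\in Y_n$ of degree $0$. Therefore
$$\Nhat(\PP)^L(\bar\varepsilon;\varepsilon)=Z_0(Y_\bullet)\ .$$

The complex $Y_n$ is a product over the pairs $(\sigma;k)$, so its decreasing filtration by the weight is complete. The differential of the associated graded object is $\gamma_1$. Thus the first page of the spectral sequence consists of the cochains with values in $H:=H\PP(\bar c;c)$. The part of $\partial_f$ which raises the weight by one comes from the inner faces and from the partitions which detach one extremal unary vertex. It gives
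\begin{equation}\label{eq:d1}
\begin{split}
(-1)^rd^1g(\sigma;k)={}&e\circ g(d_0\sigma;k)+\sum_{j=1}^p(-1)^jg(d_j\sigma;k)\\
&+\sum_{i\,:\,k_i>0}(-1)^{p+1+k_1+\dots+k_{i-1}}\,g(\sigma;k-1_i)\circ_ie_i^{(k_i)}\ .
\end{split}
\end{equation}
The first line is absent when $p=0$. The operator $-\circ_ie_i^{(l)}$ is $-\circ_ie_i$ for even $l$, and is the complementary projector for odd $l$.

Decompose $H$ according to the $m+1$ commuting projectors $e\circ-$ and $-\circ_ie_i$. On a summand $H'$, Formula (\ref{eq:d1}) describes the complex of maps into $H'$ from a tensor product of $m+1$ complexes of free modules.
\begin{itemize}
\itemt If $e$ acts by $1$, the first factor is the unnormalized chain complex of $\Delta[n]$, which is homotopy equivalent to $\K$. If $e$ acts by $0$, its differential is $\sum_{j\geq1}(-1)^jd_j$, and $-s_0$ is a contracting homotopy.
\itemt The factor attached to the $i$-th leaf has one copy of $\K$ in each nonnegative degree. If $e_i$ acts by $1$, its differentials are $0,1,0,1,\dots$ and it is homotopy equivalent to $\K$. If $e_i$ acts by $0$, they are $1,0,1,0,\dots$ and it is contractible.
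\end{itemize}
So the second page is $e\circ H\circ(e_1,\dots,e_m)$, concentrated in weight $0$. Since the filtration is complete, successive approximation shows that evaluation on any dendrex of weight $0$ gives an isomorphism
$$H(Y_n)\cong e\circ H\circ(e_1,\dots,e_m)\ .$$

In particular, all the simplicial operators of $Y_\bullet$ are quasi-isomorphisms. Its matching maps are the restrictions to the simplices $\sigma$ of $\partial\Delta[n]$, so they are surjective. Hence $Y_\bullet$ is a simplicial resolution of $Y_0$ for the projective model structure on $\Ch$, and $Z_0(Y_\bullet)=\Hom_{\Ch}(\K,Y_\bullet)$ is the derived mapping space from $\K$ to $Y_0$ \cite[Chapters 16 and 17]{Hir}. Its $n$-th homotopy group is $H_n(Y_0)$.

A morphism $F:\PP\rightsquigarrow\QQ$ acts on $Y_\bullet$ by the chain map $g\mapsto\sum F(f\otimes\dots\otimes g\otimes\dots\otimes f)$, which is $F_1$ in weight $0$. This gives the naturality. The compatibility with composition is the equation $D_f=0$ on dendrices with two vertices, read in homology.
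\end{proof}

\subsection{The homologically unital case}

\begin{thm}\label{thm:hu}
The functor $\Nh$ sends the objects of $\huOp$ to $\infty$-operads and preserves weak equivalences. For $\PP$ in $\suOp$, the inclusion $\NO(\PP)\subset\Nh(\PP)$ is a weak equivalence.
\end{thm}

\begin{proof}
A dendrex of $\Nhat(\PP)$ belongs to $\Nh(\PP)$ exactly when all of its colors lie over units. So $\Nh(\PP)$ is an $\infty$-operad. By Theorem \ref{thm:nerve}, its homotopy operad is naturally equivalent to $H_0(\PP)$, and the homotopy groups of its spaces of operations are the $H_n\PP(\bar c;c)$. The criterion of Section \ref{sec:inftyop} shows that $\Nh$ preserves weak equivalences.

Let $\PP$ be strict unital. Then $\NO(\PP)$ is an $\infty$-operad \cite[Theorem 2]{LG} with one color over each color of $\PP$, so the inclusion is essentially surjective. For these colors, $\partial_f$ is exactly the sum of $\gamma_1$ and of the operator (\ref{eq:d1}), with all the idempotents equal to the strict units. The cochains which vanish on degenerate dendrices form a subcomplex $Y'_n\subset Y_n$, which is the complex of normalized cochains on $\Delta[n]$ with values in $\PP(\bar c;c)$. We have $\NO(\PP)^L(\bar c;c)=Z_0(Y'_\bullet)$. Now $Y'_\bullet$ is also a simplicial resolution, and $Y'_0=\PP(\bar c;c)\to Y_0$ is a quasi-isomorphism by the previous proof. So $Z_0(Y'_\bullet)\to Z_0(Y_\bullet)$ is a weak equivalence.
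\end{proof}

\section{The rectification of homotopy operads}

In this section, we construct a functor $\huOp\to\dgOp$ which is inverse to the inclusion up to natural weak equivalences.

\begin{thm}\label{thm:rect}
For every commutative ring $\K$, the inclusions induce equivalences of $\infty$-categories
$$\dgOp\loc\xrightarrow{\ \sim\ }\suOp\loc\xrightarrow{\ \sim\ }\huOp\loc\ .$$
\end{thm}

\subsection{Rectifying the composition}

Let $\EE$ be the Barratt--Eccles operad \cite{BF}. For a finite set $X$, the complex $\EE(X)$ consists of the normalized chains on the contractible groupoid of total orders of $X$. In particular, $\EE(\emptyset)=\K$. Let $\mu(t):t(\EE)\to\EE$ be the composition along a tree $t$.

For $\PP$ in $\nuOp$, let $\PP\otimes\EE$ be the aritywise tensor product, with structure maps $\gamma(t)\otimes\mu(t)$ on the trees with at least two vertices. To a morphism $f$, associate the maps $f(t)\otimes\mu(t)$. Since the $\mu(t)$ are chain maps and are associative, this defines an endofunctor of $\nuOp$. The augmentations $\EE(X)\to\K$ are homotopy equivalences, so they give a natural strict quasi-isomorphism $\PP\otimes\EE\to\PP$.

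For $\QQ$ in $\nuOp$, let $\Cob\,B\QQ=\overline{\mathbb{T}}(s^{-1}B\QQ)$ be the cobar construction, which is a nonunital dg operad \cite[Section 6.5]{LV}. It is spanned by the trees labeled by $s\QQ$ together with a set of inner edges, said to be \emph{cut}. Its differential either applies $\gamma$ to a subtree with no cut inner edge, or cuts one more edge. Strict morphisms from $\Cob\,B\QQ$ to a nonunital dg operad $\QQ'$ correspond to morphisms $\QQ\rightsquigarrow\QQ'$. So there is a natural unit $\eta:\QQ\rightsquigarrow\Cob\,B\QQ$. When $\QQ$ is a nonunital dg operad, there is also a strict counit, which is a retraction of $\eta$. We set
$$\PP^\flat:=\Cob\,B(\PP\otimes\EE)\ .$$
This functor sends all morphisms to strict morphisms.

\begin{prop}\label{prop:flat}
For every $\PP$ in $\nuOp$, the morphism $\eta:\PP\otimes\EE\rightsquigarrow\PP^\flat$ is a quasi-isomorphism. Consequently, for a nonunital dg operad $\PP$, there is a strict quasi-isomorphism $\PP^\flat\to\PP$, natural for strict morphisms.
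\end{prop}

\begin{proof}
Filter $\PP^\flat(\bar c;c)$ increasingly by the number of vertices of the underlying tree. The first stage is the image of $\eta_1$. The $n$-th graded piece is a direct sum, over the isomorphism classes of colored trees $t$ with $n$ vertices and with leaves indexed by $\bar c$, of complexes
$$\big(t(s\PP)\otimes J_t\otimes t(\EE)\big)_{G}\ .$$
Here $G$ is the group of automorphisms of $t$ fixing the leaves, and $J_t$ is spanned by the sets of cut edges, with the differential which cuts one more edge.

Let $n\geq2$, and pick an inner edge of $t$. Then $J_t$ is, up to a shift, the cone of the isomorphism which cuts this edge. So $J_t$ is contractible over $\K$, and $t(s\PP)\otimes J_t$ is acyclic.

Each basis element of $t(\EE)$ determines a planar structure on $t$: take the first total order at each vertex. The group $G$ acts freely on planar structures. Hence $t(\EE)$ is a bounded below complex of free $\K[G]$-modules, and tensoring with it over $\K[G]$ preserves acyclicity. So the graded pieces are acyclic for $n\geq2$.

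For the last assertion, compose the counit with $\PP\otimes\EE\to\PP$.
\end{proof}

\begin{rmk}
The factor $\EE$ cannot be omitted. Let $\PP$ be spanned by a commutative binary operation $a$ and a nullary operation $x$, both of degree $0$, with $\gamma=0$. The uncut tree $a(x,x)$ contributes an extra summand $\K/2\K$ to the homology of $\Cob\,B\PP$.
\end{rmk}

\subsection{The operad of telescopes}

Let $\QQ$ be a strict unital homotopy operad with set of colors $C$. We enlarge it by means of twisted complexes of infinite rank. Let $L$ be the free graded module on generators $a_n$ of degree $0$ and $b_n$ of degree $1$, for $n\geq0$.

The new colors are the elements $c\in C$, for which we set $V_c:=\K$, and the pairs $x=(c,e)$, where $e\in\QQ(c;c)$ is a cycle of degree $0$, for which we set $V_x:=L$. For new colors $\bar x,x$ with underlying colors $\bar c,c$, let
$$\mathcal{M}(\bar x;x):=\Hom\big(V_{x_1}\otimes\dots\otimes V_{x_m},\ \QQ(\bar c;c)\otimes V_x\big)\ .$$
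Composing linear maps along a tree $t$ sends an element of $t(s\mathcal{M})$ to a map from $\bigotimes_iV_{x_i}$ to $t(s\QQ)\otimes V_x$. We then apply $\gamma(t)$. Since the composition of linear maps is associative, this makes $\mathcal{M}$ a homotopy operad, with strict units $v\mapsto\ii_c\otimes v$. In the same way, a strict unital morphism $f$ acts on $\mathcal{M}$. On colors, it sends $(c,e)$ to the pair of the images of $c$ and $e$.

Define $\delta_x\in s\mathcal{M}(x;x)$, of degree $0$, by $\delta_c:=0$ and, for $x=(c,e)$, by
$$\delta_x(a_n):=0\ ,\qquad\delta_x(b_n):=s\ii_c\otimes a_n-se\otimes a_{n+1}\ .$$
These elements have three properties.
\begin{itemize}
\itemt They are cycles: $\gamma_1(\delta_x)=0$.
\itemt They are preserved by $f_1$, for every strict unital morphism $f$.
\itemt The maps $\gamma$ and $f$ vanish on every tree in which two adjacent vertices are labeled by $\delta$, because the composite of the two linear maps is zero.
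\end{itemize}

\begin{defin}[Telescopes]
Let $\Tel(\QQ)$ be the graded colored $\mathbb{S}$-module $\mathcal{M}$ with the structure maps
$$\gamma^\delta(t):=\sum_{t'}\gamma(t')(-\otimes\delta\otimes\dots\otimes\delta)\ .$$
The sum runs over all the ways of inserting unary vertices, labeled by $\delta$, on the inner and outer edges of $t$. For a strict unital morphism $f$, we define $f^\delta$ by the same formula.
\end{defin}

The sums are finite, since a nonzero term has at most one insertion on each edge.

\begin{lemma}\label{lem:tel}
This defines an endofunctor $\Tel$ of $\suOp$, which preserves the subcategory $\dgOp$. The full suboperad of $\Tel(\QQ)$ on the colors $C$ is $\QQ$, naturally in $\QQ$.
\end{lemma}

\begin{proof}
Sum the relations $\gamma d=0$ of $\mathcal{M}$ over all the trees $t'$. The terms are indexed by a tree $t'$ and a subtree $u\subset t'$. Those in which $u$ has only inserted vertices vanish. The others add up to the relation for $\gamma^\delta$ on $t$.

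Likewise, sum the relations $\gamma\,Rf=fd$ over the trees $t'$. In a nonzero term of $Rf$, a block with only inserted vertices is a single $\delta$, and it is sent to $\delta$. So we obtain the relation for $f^\delta$. The same observation gives $(gf)^\delta=g^\delta f^\delta$.

We have $\gamma_1^\delta(s\ii)=\gamma_2(s\ii\otimes\delta)+\gamma_2(\delta\otimes s\ii)=\delta-\delta=0$. In the remaining unit axioms, all the terms with an insertion vanish by strict unitality. The last two claims are clear from the formulas.
\end{proof}

For $x=(c,e)$, let $\iota:=\ii_c\otimes a_0\in\Tel(\QQ)(c;x)$. It is a cycle, and it is preserved by the morphisms $f^\delta$. Separating the terms of $\gamma_1^\delta$ according to whether $\delta_x$ is inserted on a given outer edge, we get the following two descriptions.
\begin{itemize}
\item[(O)] Let $\bar c$ be a family in $C$, and let $M=\QQ(\bar c;c)$. The complex $\Tel(\QQ)(\bar c;x)$ is the cone of the map
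$$\textstyle\bigoplus_{n\geq0}M\to\bigoplus_{n\geq0}M\ ,\qquad(p_n)_n\mapsto(p_n-e\circ p_{n-1})_n\ ,$$
where $p_{-1}=0$. Its homology is the colimit of $H(M)$ along $e\circ-$, and $\iota\circ-$ is the map from the first term to this colimit.
\item[(I)] Let $M=\Tel(\QQ)(\dots,c,\dots;y)$, with $c$ in position $i$ and the other colors arbitrary. The complex $\Tel(\QQ)(\dots,x,\dots;y)$ is the desuspended cone of the map
$$\textstyle\prod_{n\geq0}M\to\prod_{n\geq0}M\ ,\qquad(p_n)_n\mapsto(p_n-p_{n+1}\circ_ie)_n\ ,$$
and $-\circ_i\iota$ is the projection onto $p_0$. This projection is surjective. It is a quasi-isomorphism whenever $-\circ_ie$ is invertible on $H(M)$.
\end{itemize}

\subsection{Rectifying the units}

We consider two situations: either $\PP$ is homologically unital and $\QQ=\PP^+$, or $\PP$ is strict unital and $\QQ=\PP$. In both, we call a color $(c,e)$ of $\Tel(\QQ)$ \emph{unital} if $e$ belongs to $\PP(c;c)$ and represents the unit of $H(\PP)$.

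\begin{lemma}\label{lem:key}
In both situations, let $x_i=(c_i,e_i)$ and $x=(c,e)$ be unital colors. The two chain maps
\begin{equation}\label{eq:cospan}
\PP(\bar c;c)\xrightarrow{\ \iota\circ-\ }\Tel(\QQ)(\bar c;x)\xleftarrow{\ -\circ(\iota,\dots,\iota)\ }\Tel(\QQ)(\bar x;x)
\end{equation}
are quasi-isomorphisms, and the second one is surjective.
\end{lemma}

\begin{proof}
The operator $e\circ-$ on $H\QQ(\bar c;c)$ is a projector with image $H\PP(\bar c;c)$. By (O), the first map is a quasi-isomorphism. It follows that each $-\circ_ie_i$ is the identity of $H\Tel(\QQ)(\bar c;x)$.

Now replace the $c_i$ by the $x_i$, one at a time, using (I). At each step, the isomorphism $-\circ_i\iota$ commutes in homology with the remaining operators $-\circ_je_j$, because $H\Tel(\QQ)$ is an operad. So these are still the identity, and (I) applies again.
\end{proof}

\begin{defin}[Strictification of the units]
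For $\PP$ in $\huOp$, let $S(\PP)$ be the full suboperad of $\Tel(\PP^+)$ on the unital colors.
\end{defin}

Since all the representatives of the units are used, $S$ is a functor $\huOp\to\suOp$. It sends nonunital dg operads and strict morphisms into $\dgOp$.

\begin{prop}\label{prop:S}\leavevmode
\begin{enumerate}
\item The functor $S$ preserves weak equivalences.
\item For $\PP$ in $\suOp$, there are natural weak equivalences $\PP\to S'(\PP)\leftarrow S(\PP)$ in $\suOp$. On $\dgOp$, this diagram of functors takes its values in $\dgOp$.
\item For a nonunital dg operad $\PP$ which is homologically unital, there are weak equivalences $\PP\leftarrow Z(\PP)\to S(\PP)$ in $\huOp$, natural for the strict morphisms of $\huOp$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:key}, the equation
\begin{equation}\label{eq:theta}
\iota\circ p=z\circ(\iota,\dots,\iota)
\end{equation}
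defines a natural bijection $\theta:z\mapsto p$ from $HS(\PP)(\bar x;x)$ to $H\PP(\bar c;c)$. If $(p,z)$ and $(p',z')$ satisfy (\ref{eq:theta}), then so does $(p\circ_ip',z\circ_iz')$, by associativity. So $\theta:HS(\PP)\to H(\PP)$ is a natural morphism of graded operads, which is bijective on operations and surjective on colors. The claim follows.

(2) Let $S'(\PP)$ be the full suboperad of $\Tel(\PP)$ on $C$ and the unital colors. It contains $\PP$ as a full suboperad. Let $x=(c,e)$ be a unital color. By (I) and Lemma \ref{lem:key}, the map
$$-\circ\iota:H\Tel(\PP)(x;y)\to H\Tel(\PP)(c;y)$$
is bijective for $y=c$ and for $y=x$. The first case gives a class $r$ with $r\circ\iota=\ii_c$. Then $\iota\circ r\circ\iota=\iota$, and the second case gives $\iota\circ r=\ii_x$. So $\iota$ is invertible in homology, and $\PP\to S'(\PP)$ is a weak equivalence.

The morphism $\PP^+\to\PP$ induces $S(\PP)\to S'(\PP)$. It maps the diagram (\ref{eq:cospan}) for $\PP^+$ to the one for $\PP$, by the identity on $\PP(\bar c;c)$. Hence it is a quasi-isomorphism on each complex of operations. It is essentially surjective, since $c$ is isomorphic in homology to $(c,\ii_c)$.

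(3) Here $\Tel(\PP^+)$ is a dg operad. Let $Z(\PP)$ have the unital colors, and let $Z(\PP)(\bar x;x)$ be the pullback of (\ref{eq:cospan}). Its elements are the pairs $(p,z)$ which satisfy (\ref{eq:theta}) at the chain level. As in (1), such pairs are stable under partial composition. So $Z(\PP)$ is a nonunital dg operad, with strict projections to $\PP$ and to $S(\PP)$. On each complex of operations, the first projection is a pullback of a surjective quasi-isomorphism, and the second is then a quasi-isomorphism by two-out-of-three. Both are surjective on colors. In particular, $H(Z(\PP))$ has units and the projections preserve them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Set $\Phi(\PP):=S(\PP^\flat)$. By Propositions \ref{prop:flat} and \ref{prop:S}, this is a functor $\huOp\to\dgOp$ which preserves weak equivalences. The same propositions give the following chains of natural weak equivalences, each one inside the indicated category:
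\begin{align*}
\huOp:&\qquad\PP\leftarrow\PP\otimes\EE\rightsquigarrow\PP^\flat\leftarrow Z(\PP^\flat)\to\Phi(\PP)\ ,\\
\suOp:&\qquad\PP\to S'(\PP)\leftarrow S(\PP)\leftarrow S(\PP\otimes\EE)\rightsquigarrow\Phi(\PP)\ ,\\
\dgOp:&\qquad\PP\to S'(\PP)\leftarrow S(\PP)\leftarrow\Phi(\PP)\ .
\end{align*}
So, after localization, $\Phi$ is inverse to the inclusion $\dgOp\subset\huOp$, and its restriction to $\suOp$ is inverse to the inclusion $\dgOp\subset\suOp$.
\end{proof}

\section{The nerve is the underlying infinity-operad}

In this section, we identify the common homotopy theory of Theorem \ref{thm:rect}. We then recognize the nerve by computing its left adjoint.

\subsection{Linear infinity-operads}

For a set $C$, let $\OO_C$ be the operad in sets whose algebras are the $C$-colored operads. Its colors are the signatures $(c_1,\dots,c_m;c)$. Its operations are planar colored trees with numbered vertices and numbered leaves, so the symmetric groups act freely on them.

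Let $\mathcal{V}$ be a presentably symmetric monoidal $\infty$-category, and consider the cartesian fibration over the category of sets classified by $C\mapsto\Alg_{\OO_C}(\mathcal{V})$. By \cite[Section 5]{CH}, the $\infty$-category $\Opd^{\mathcal{V}}$ of $\mathcal{V}$-enriched $\infty$-operads is the localization of its total $\infty$-category at the fully faithful and essentially surjective morphisms.

For the $\infty$-category $\mathcal{S}$ of spaces, there are equivalences
\begin{equation}\label{eq:spaces}
\dSet\loc\simeq\mathsf{sOp}\loc\simeq\Opd^{\mathcal{S}}\ ,
\end{equation}
where $\mathsf{sOp}$ is the category of simplicial operads. The first is induced by the Boardman--Vogt functor $W_!^\Delta$, which is a left Quillen equivalence \cite{CM13}. The second is induced by the monoidal functor $\mathsf{sSet}\to\mathcal{S}$ \cite{CH}.

The symmetric monoidal left adjoint $\K[-]:\mathcal{S}\to\DK$ and its lax monoidal right adjoint induce adjunctions on $\OO_C$-algebras, compatible with the changes of colors. Both functors preserve the fully faithful and essentially surjective morphisms. So we get an adjunction
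$$\K[-]:\Opd^{\mathcal{S}}\rightleftarrows\Opd^{\DK}:U\ ,$$
where $U$ is the \emph{underlying $\infty$-operad} functor.

\begin{thm}\label{thm:main}
For every commutative ring $\K$, the three $\infty$-categories of Theorem \ref{thm:rect} are equivalent to $\Opd^{\DK}$. Under these equivalences and (\ref{eq:spaces}), both $\NO$ and $\Nh$ are identified with $U$. Their left adjoint is given, on normal dendroidal sets, by the dg Boardman--Vogt functor $W_!^{dg}$ of \cite{LG}.
\end{thm}

\subsection{Dg operads over a ring}

The localization $\Ch\to\DK$ is lax symmetric monoidal, and it is symmetric monoidal on cofibrant complexes \cite[Theorem A.7]{NS}. So it induces functors
$$\lambda_C:\Alg_{\OO_C}(\Ch)\loc\to\Alg_{\OO_C}(\DK)\ ,$$
natural in $C$, where $W$ is here the class of quasi-isomorphisms. The next lemma is an instance of known rectification results; see \cite{WY} for a treatment by semi-model categories. We deduce it from a theorem of Hinich.

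\begin{lemma}\label{lem:fixed}
The functor $\lambda_C$ is an equivalence.
\end{lemma}

\begin{proof}
Choose a cofibrant resolution $\rho:\RR\to\K\OO_C$. The dg operad $\RR$ is $\Sigma$-cofibrant, and its algebras carry the projective model structure \cite[Section 2]{Hin15}. For such a resolution, \cite[Theorem 4.1.1]{Hin15} gives an equivalence $\Alg_\RR(\Ch)\loc\simeq\Alg_{\OO_C}(\DK)$, compatible with the forgetful functors.

Let $A$ be a cell $\RR$-algebra. It is free, as a graded algebra, on a well-ordered set of generators, and the differential of a generator only involves smaller ones. Order the finite multisets of generators by comparing the multiplicities of the largest generator at which they differ. This is a well-order, and it filters both $A$ and $\rho_!A$. On a graded piece, the unit $A\to\rho^*\rho_!A$ is a component of $\rho$, tensored over a subgroup $G$ of a symmetric group with a sign character. This component is a quasi-isomorphism between cofibrant complexes of $\K[G]$-modules. So the unit is a quasi-isomorphism. Using a functorial cell resolution, we conclude that $\rho^*$ induces an equivalence $\Alg_{\OO_C}(\Ch)\loc\simeq\Alg_\RR(\Ch)\loc$.

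It follows that the source and the target of $\lambda_C$ have geometric realizations, and that their forgetful functors to families of objects of $\DK$ are conservative and preserve geometric realizations. By \cite[Corollary 4.7.3.16]{HA}, it remains to check that $\lambda_C$ preserves free algebras. Strict free algebras are given by orbits under the symmetric groups, and those of $\Alg_{\OO_C}(\DK)$ by homotopy orbits \cite[Section 3.1.3]{HA}. On cofibrant complexes these agree, since the actions on $\OO_C$ are free. By Lemma \ref{lem:adj}, the strict free algebras on cofibrant complexes compute the left adjoint on the source. This concludes the proof.
\end{proof}

\begin{prop}\label{prop:dg}
The functors $\lambda_C$ induce an equivalence $\dgOp\loc\simeq\Opd^{\DK}$. It identifies the normalized chains functor $\mathrm{C}_*:\mathsf{sOp}\to\dgOp$ with $\K[-]$.
\end{prop}

\begin{proof}
We argue as in \cite[Section 5.2]{CH}. The set of colors defines a cartesian fibration $\dgOp\to\mathsf{Set}$, whose transition functors preserve quasi-isomorphisms. The localization of such a fibration at the fiberwise weak equivalences is the cartesian fibration of the localized fibers \cite[Proposition 2.1.4]{Hin16}. By Lemma \ref{lem:fixed}, this is the fibration classified by $C\mapsto\Alg_{\OO_C}(\DK)$. In it, a fully faithful and essentially surjective morphism is a fiberwise equivalence followed by an essentially surjective cartesian morphism. The latter is, up to equivalence, the image of a weak equivalence of $\dgOp$. Localizing further gives the first claim.

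By the Eilenberg--Zilber theorem, the composite $\mathsf{sSet}\to\Ch\to\DK$ is symmetric monoidal. It descends to a symmetric monoidal left adjoint $\mathcal{S}\to\DK$, and $\K[-]$ is the only such functor. This gives the second claim.
\end{proof}

\subsection{The left adjoint of the nerve}

On $\dgOp$, the nerve $\NO$ is the homotopy coherent nerve \cite[Theorem 3]{LG}, whose left adjoint is $W_!^{dg}$. The Eilenberg--Zilber map gives a natural morphism $\alpha:W_!^{dg}X\to\mathrm{C}_*W_!^\Delta X$, which is the identity on colors \cite[Section 4.3]{LG}.

\begin{lemma}\label{lem:alpha}
If $X$ is a normal dendroidal set, then $\alpha$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The dendroidal set $X$ is built from its colors by attaching one cell $\partial\Omega[T]\subset\Omega[T]$ for each isomorphism class of nondegenerate dendrices $x$ of nontrivial shape $T$. Let $\square_x$ be the product of one copy of $\Delta[1]$ for each inner edge of $T$. Under $W_!^\Delta$, this cell becomes the free attachment of a cube $\square_x$ of operations along its boundary \cite[Section 4]{CM13}. Under $W_!^{dg}$, it becomes the free attachment of one generator, because $W_!^{dg}\Omega[T]$ is free, as a graded operad, on the faces of $T$ of nontrivial shape \cite[Section 3.4]{LG}. The morphism $\alpha$ sends this generator to the fundamental chain of $\square_x$.

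Fix a signature $(\bar c;c)$. By a \emph{term}, we mean an operation $w$ with this signature in the free operad in sets on the chosen dendrices. Let $\square_w$ be the product of the cubes $\square_x$ over the vertices of $w$. The terms form a basis of $W_!^{dg}X(\bar c;c)$. The degree of $w$ is $\dim\square_w$, and $\alpha(w)$ is, up to sign, the image of the fundamental chain of $\square_w$.

Colimits of simplicial operads are computed in each simplicial degree. So every simplex of $W_!^\Delta X(\bar c;c)$ comes from a unique term $w$ and a unique simplex of $\square_w$ outside of its boundary. A facet of $\square_x$ is mapped through the cube of an inner face of $x$, or through the product of the cubes of two subtrees. The cube of a degenerate dendrex is mapped through that of the underlying nondegenerate one, or to a unit. Therefore the boundary of $\square_w$ lands in the images of cubes of smaller dimension.

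Filter $W_!^\Delta X(\bar c;c)$ by the images of the cubes of dimension at most $k$. The $k$-th subquotient is the wedge of the spheres $\square_w/\partial\square_w$, over the terms of degree $k$. Filter $W_!^{dg}X(\bar c;c)$ by the degree. Then $\alpha$ respects the filtrations and is a quasi-isomorphism on the graded pieces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion follows from Theorem \ref{thm:rect} and Proposition \ref{prop:dg}.

The functor $\mathrm{C}_*W_!^\Delta$ preserves weak equivalences between normal dendroidal sets, hence so does $W_!^{dg}$ by Lemma \ref{lem:alpha}. The functor $\NO$ preserves all weak equivalences by Theorem \ref{thm:hu}. Let $Q$ be a functorial cofibrant replacement in $\dSet$. By Lemma \ref{lem:adj}, the functor $\NO:\dgOp\loc\to\dSet\loc$ is right adjoint to
$$W_!^{dg}Q\simeq\mathrm{C}_*W_!^\Delta Q\ .$$
By (\ref{eq:spaces}) and Proposition \ref{prop:dg}, this left adjoint is $\K[-]$. So $\NO\simeq U$ on $\dgOp\loc$.

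Finally, $\NO$ on $\suOp\loc$ and $\Nh$ on $\huOp\loc$ both restrict to this functor, the latter by Theorem \ref{thm:hu}. These restrictions are taken along the equivalences of Theorem \ref{thm:rect}, so both functors are identified with $U$.
\end{proof}

\section{Model structures on dg operads}

In this section, we determine the rings over which the adjunction of Theorem \ref{thm:main} could be stated with a model structure on $\dgOp$. Nothing is assumed about the fibrations or the cofibrations.

\begin{thm}\label{thm:nomodel}
The following assertions are equivalent.
\begin{enumerate}
\item The ring $\K$ is a $\mathbb{Q}$-algebra.
\item The category $\dgOp$ has a model structure whose weak equivalences are those of Section 1.
\item The category of one-colored dg operads has a model structure whose weak equivalences are the quasi-isomorphisms.
\end{enumerate}
\end{thm}

\begin{proof}
That (1) implies the other two is known. Over a $\mathbb{Q}$-algebra, the algebras over any colored dg operad carry the projective model structure \cite[Sections 2.5 and 2.6]{Hin15}. Applied to $\K\OO_C$, this gives a model structure on $C$-colored operads for every $C$, and in particular (3). Caviglia's theorem \cite[Theorem 4.22]{Cav} assembles these into a model structure as in (2). Indeed, $\Ch$ is combinatorial and right proper, its unit is cofibrant, and its weak equivalences are stable under filtered colimits.

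Now assume (2) or (3). Let $\mathcal{I}$ be the initial one-colored dg operad, and let $\mathsf{M}$ be the model category of objects under $\mathcal{I}$. In both cases, an object $\PP$ of $\mathsf{M}$ has a distinguished color $c$, and we set $\PP(0):=\PP(\,;c)$. The functor $\PP\mapsto\PP(0)$ has a left adjoint $A$, where $A(V)=\mathcal{I}\oplus V$ with $V$ placed in arity $0$. Both functors preserve weak equivalences. So they remain adjoint after localization, and $A:\DK\to\mathsf{M}\loc$ preserves pushouts.

\emph{Step 1: some objects are necessarily cofibrant.} Let $\K x$ be the free complex on one cycle $x$, and let $\PP\to A(\K x)$ be a cofibrant replacement. Since $\PP(0)\to\K x$ is a quasi-isomorphism, some cycle is sent to $x$. This cycle defines a section. So $A(\K x)$ is cofibrant.

\emph{Step 2: a homotopy pushout.} Factor the morphism $A(\K x)\to\mathcal{I}$ which kills $x$ as a cofibration $A(\K x)\to\QQ$ followed by a weak equivalence $\QQ\to\mathcal{I}$. As $\QQ(0)$ is acyclic, there is $y\in\QQ(0)$ with $dy=x$. Let
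$$\QQ':=\QQ\sqcup_{A(\K x)}\mathcal{I}\ .$$
This is a pushout of cofibrant objects along a cofibration. So $\QQ'$ is cofibrant, and it is also the pushout in $\mathsf{M}\loc$. Let $V$ be the acyclic complex with basis $x,y$ and $dy=x$. Since $A$ preserves pushouts after localization, $A(\K y)$ is the pushout of $A(V)\leftarrow A(\K x)\to\mathcal{I}$ in $\mathsf{M}\loc$. The morphism $A(V)\to\QQ$ is a weak equivalence. Hence the induced morphism $A(\K y)\to\QQ'$ is invertible in $\mathsf{M}\loc$, and so it is a weak equivalence.

\emph{Step 3: passing to commutative algebras.} Let $\mathcal{C}om$ be the operad with $\mathcal{C}om(n)=\K$ for all $n\geq0$. For $\PP$ in $\mathsf{M}$, the complex $\Lambda(\PP):=(\mathcal{C}om\sqcup\PP)(0)$ is a graded commutative dg algebra. We have
$$\Lambda(A(\K y))=\bigoplus_{n\geq0}\big((\K y)^{\otimes n}\big)_{\mathbb{S}_n}\ .$$
The functor $\mathcal{C}om\sqcup-$ preserves trivial cofibrations. By Ken Brown's lemma, it preserves weak equivalences between cofibrant objects. Applying this to $\mathcal{I}\to\QQ$ and to $A(\K y)\to\QQ'$, we get
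$$H\Lambda(\QQ)=\K\ \text{ in degree }0\ ,\qquad H\Lambda(\QQ')=\bigoplus_{n\geq0}\big((\K y)^{\otimes n}\big)_{\mathbb{S}_n}\ .$$
Moreover, the morphism of algebras $\Lambda(\QQ)\to\Lambda(\QQ')$ sends $x$ to $0$ and $y$ to $y$.

\emph{Step 4: the integers are invertible.} First take $|x|=0$, so that $|y|=1$. In $\Lambda(\QQ)$, we have $d(y^2)=xy-yx=0$, so $y^2$ is a boundary. Its image in $\Lambda(\QQ')$ is therefore a boundary. But this image generates $H_2\Lambda(\QQ')=\K/2\K$. So $2$ is invertible.

Then take $|x|=1$, so that $|y|=2$. As $2$ is invertible, we have $x^2=0$. For $n\geq1$, the element $y^{n-1}x$ of $\Lambda(\QQ)$ is thus a cycle of positive degree, and we can write $y^{n-1}x=dw$. The element $y^n-nw$ is again a cycle of positive degree, hence a boundary. In $\Lambda(\QQ')$, the image of $w$ is a cycle, and we obtain $[y^n]=n[w]$. Since $H_{2n}\Lambda(\QQ')$ is free of rank one on $[y^n]$, the integer $n$ is invertible in $\K$.
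\end{proof}

\end{document}
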